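\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=31mm]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{scholium}[proposition]{Scholium}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\sm}{\setminus}
\newcommand{\TOP}{\mathrm{TOP}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\OO}{\mathrm{O}}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Int}{Int}

\begin{document}
\title{Smoothing hypersurfaces in Euclidean space}
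\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that topological embeddability of closed smooth or PL $n$-manifolds in $\R^{n+1}$ implies smooth or PL embeddability exactly when $n$ is $1$, $2$ or $4$. In particular, for every $n\geq5$ there is a smooth $n$-manifold that is homeomorphic to a smooth hypersurface but admits no PL embedding in $\R^{n+1}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed $n$-manifold with a smooth or PL structure, where $n\geq1$. If $M$ embeds topologically in $\R^{n+1}$, must it have an embedding that respects this structure? Here a \emph{topological embedding} is any continuous injection, so it may be wild. PL embeddings are not assumed to be locally flat either. We answer this question in all dimensions.

\begin{thmx}\label{thm:A}
The following are equivalent.
\begin{enumerate}[(i)]
\item Every closed smooth $n$-manifold that embeds topologically in $\R^{n+1}$ embeds smoothly in $\R^{n+1}$.
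\item Every closed PL $n$-manifold that embeds topologically in $\R^{n+1}$ has a PL embedding in $\R^{n+1}$.
\item $n\in\{1,2,4\}$.
\end{enumerate}
\end{thmx}

The cases $n\leq2$ are classical, and the failure for $n=3$ follows from the theorems of Rochlin and Freedman. The remaining cases follow from the next two results.

\begin{thmx}\label{thm:B}
Let $X$ be a closed, connected, smooth $4$-manifold, and let $N$ be a smooth $5$-manifold without boundary. Every topological embedding $f\colon X\to N$ that induces the trivial map on fundamental groups is homotopic to a smooth embedding.
\end{thmx}

\begin{thmx}\label{thm:C}
For every $n\geq5$ there are homeomorphic closed, connected, smooth $n$-manifolds $M_0$ and $M_1$ such that $M_0$ embeds smoothly in $\R^{n+1}$, while $M_1$ has no PL embedding, and hence no smooth embedding, in $\R^{n+1}$.
\end{thmx}

In Theorem~\ref{thm:B} one can neither replace the homotopy by an ambient isotopy nor omit the hypothesis on fundamental groups; see Section~\ref{sec:further}. Below we record a consequence for exotic smooth structures, discuss earlier work, and sketch the proofs.

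\subsection{Embeddings and exotic smooth structures}

Theorem~\ref{thm:B} applies to every smooth structure on $X$ at once. Together with Theorem~\ref{thm:C} and the uniqueness of smooth structures in dimensions at most three, this gives the following.

\begin{corollary}\label{cor:exotic}
Homeomorphic closed, connected, smooth $4$-manifolds embed smoothly in the same simply connected smooth $5$-manifolds. Smooth embeddability in $\R^{n+1}$ is a homeomorphism invariant of closed smooth $n$-manifolds if and only if $n\leq4$.
\end{corollary}

\subsection{Comparison with earlier work}

In codimension at least three, topological and PL embeddability agree for all compact polyhedra, by Bryant's approximation theorem~\cite{Bry}. In codimension one they differ for polyhedra: the suspension of the Poincar\'e sphere embeds in $\R^5$ topologically but not piecewise linearly~\cite[Appendix~C]{MTW}. That polyhedron is not a manifold, and the obstruction lies in the link of a vertex. For PL manifolds there is no local obstruction.

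In the smooth category, an exotic $n$-sphere with $n\geq7$ does not embed in $\R^{n+1}$, by Smale's Schoenflies theorem~\cite{Sma}. Such a sphere is PL standard, so it says nothing about PL embeddings. There are also no exotic spheres in dimensions $5$ and $6$. To our knowledge, the PL question for $n\geq4$ and the smooth question for $4\leq n\leq6$ had not been settled. See~\cite{Sko} for a survey of the embedding problem, and Cochran~\cite{Coc} for the problem of which $4$-manifolds embed in $S^5$.

Other related results concern the smoothing of a given embedding.
\begin{enumerate}
\item A locally flat hypersurface of dimension $n\geq5$ in a smooth manifold is isotopic to a smooth submanifold, by the Product Structure Theorem~\cite[Essay~I]{KS77}; see also Schultz~\cite{Schu}. This produces \emph{some} smooth structure on the hypersurface. Theorem~\ref{thm:C} says that the structure cannot be prescribed, even if the embedding is discarded altogether.
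\item Scharlemann~\cite{Scha} related non-PL embeddings of a $3$-manifold in a $5$-manifold to PL embeddings of homology equivalent $3$-manifolds.
\item Daher and Powell~\cite{DP} proved that locally flat embeddings of $3$-manifolds in smooth $5$-manifolds are homotopic to smooth embeddings. They cancel a Kirby--Siebenmann obstruction by connected sums with Lashof's nonsmoothable knot~\cite{Las}. The idea of using this knot to cancel the obstruction, which we need for Theorem~\ref{thm:B}, is theirs.
\end{enumerate}

\subsection{Outline of the proof of Theorem~\ref{thm:A}}

There are three steps.

\medskip
\noindent\textbf{Step 1:} \textit{We smooth a $4$-manifold in a $5$-manifold.}
\medskip

The failure of a bicollar of $X$ to be smooth can be concentrated on an annulus $\gamma\times\R$, where $\gamma\subseteq X$ is a circle. Use the product structure on a middle portion of the bicollar and the given structure elsewhere. This smooths $N$ away from two circles, one on each side of $X$. Where necessary, we replace a neighbourhood of such a circle by the exterior of Lashof's knot, and the smooth structure then extends. If $\gamma$ is null-homotopic in $N$, all of this happens in a ball, and the ambient manifold is unchanged.

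\medskip
\noindent\textbf{Step 2:} \textit{We find an obstruction to re-embedding a hypersurface with a new PL structure.}
\medskip

Given two embeddings of $M$, glue a side of one to a side of the other. The Kirby--Siebenmann class of the resulting manifold records the difference between the two PL structures on $M$. We evaluate this class on a spin $4$-manifold dual to a product of degree one classes. If the product is torsion, the $4$-manifold has signature zero, so the evaluation vanishes.

\medskip
\noindent\textbf{Step 3:} \textit{We construct a manifold for which every possible embedding is obstructed.}
\medskip

Step 2 needs all of the degree one classes to extend over the same side, whereas a new embedding may distribute the cohomology of $M$ between its sides in a new way. We choose the cup products of $M$ to be so generic that one of the sides always carries an obstruction.

\subsection*{Organisation}
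Section~\ref{sec:smoothing} collects the smoothing theory that we need. Steps 1, 2 and 3 are carried out in Sections~\ref{sec:four}, \ref{sec:obstruction} and~\ref{sec:examples}, and the last of these ends with the proof of Theorem~\ref{thm:A}. Section~\ref{sec:further} treats codimension zero and the limits of Theorem~\ref{thm:B}.

\section{Smoothing theory}\label{sec:smoothing}

\subsection{Reductions and smooth structures}

Let $\tau_Y$ be the stable tangent microbundle of a topological manifold $Y$. A \emph{reduction} over a subspace $C\subseteq Y$ is a lift to $B\PL$ of the classifying map $C\to B\TOP$ of $\tau_Y|_C$. A smooth or PL structure determines a reduction.

Since $\TOP/\PL\simeq K(\Z/2,3)$, two reductions over $C$ have a difference class $\Delta(\lambda,\lambda')\in H^3(C;\Z/2)$, which is additive and natural under restriction. The obstruction to extending $\lambda$ over $Y$ is the Kirby--Siebenmann class $\ks(Y,C;\lambda)\in H^4(Y,C;\Z/2)$. We will use two standard formulae from obstruction theory. For reductions over the boundary of a compact manifold $P$,
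\begin{equation}\label{eq:change}
\ks(P,\partial P;\lambda)=\ks(P,\partial P;\lambda')+\delta\Delta(\lambda,\lambda').
\end{equation}
If $W=A_0\cup_MA_1$ is obtained by gluing two compact manifolds along their common boundary $M$, and $\lambda_i$ is a reduction over $A_i$, then
\begin{equation}\label{eq:glue}
\ks(W)=\delta\Delta(\lambda_0|_M,\lambda_1|_M),
\end{equation}
where $\delta$ is now the Mayer--Vietoris coboundary.

The next statement combines the Classification Theorem~\cite[Theorem~IV.10.1]{KS77}, the Concordance Implies Isotopy Theorem~\cite[Theorem~I.4.1]{KS77}, and the fact that $\PL/\OO$ is $6$-connected.

\begin{theorem}[Kirby--Siebenmann]\label{thm:KS}
Let $Y$ be a topological manifold without boundary, equipped with a metric.
\begin{enumerate}[(i)]
\item Suppose that $\dim Y=5$. Given a smooth structure near a closed subset $C$, there is a smooth structure on $Y$ that agrees with it near $C$ if and only if the corresponding class in $H^4(Y,C;\Z/2)$ vanishes.
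\item Suppose that $\dim Y=5$, and let $\sigma$ and $\sigma'$ be smooth structures with $\Delta(\sigma,\sigma')=0$. For every continuous $\varepsilon\colon Y\to(0,\infty)$ there is an $\varepsilon$-isotopy from the identity to a diffeomorphism $Y_\sigma\to Y_{\sigma'}$.
\item Suppose that $\dim Y\geq5$, let $\sigma$ be a smooth structure, and let $c$ lie in the image of $[Y,\TOP/\OO]\to H^3(Y;\Z/2)$. Then there is a smooth structure $\sigma'$ with $\Delta(\sigma,\sigma')=c$.
\end{enumerate}
\end{theorem}

We call a class $c\in H^3(Y;\Z/2)$ \emph{liftable} if it lies in the image of $[Y,\TOP/\OO]$. Pullbacks of liftable classes are liftable. So are sums, since $\TOP/\OO\to\TOP/\PL$ is an $H$-map. The fibre of this map is $6$-connected, so every class on a manifold of dimension at most seven is liftable.

\begin{lemma}\label{lem:isotope}
Let $F\colon O\to N$ be a topological embedding between smooth $5$-manifolds without boundary. Suppose that the difference class between the given structure on $O$ and the pullback of the structure on $N$ vanishes. Then there is a homeomorphism $h$ of $N$, isotopic to the identity, such that $h\circ F$ is a smooth embedding.
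\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:KS}(ii) to the two structures on the open set $F(O)$, with $\varepsilon(x)$ at most the distance from $x$ to $N\sm F(O)$. The resulting isotopy extends by the identity to an isotopy of $N$.
\end{proof}

\subsection{The exterior of Lashof's knot}

Lashof~\cite{Las} found a locally flat $3$-sphere $L\subseteq S^5$ that is not isotopic to a smooth knot. It has a neighbourhood $D^2\times S^3$ by~\cite{KS75}. Let $E$ be the closure of the complement of this neighbourhood, and let $\lambda_0$ be the reduction given by the standard smooth structure on $\partial E=S^1\times S^3$.

The manifold $E$ has the homology of a circle, and $\pi_1(E)$ is normally generated by the meridian $S^1\times\{\mathrm{pt}\}$. Moreover, by \cite[Section~2.2]{DP},
\begin{equation}\label{eq:lashof}
\ks(E,\partial E;\lambda_0)=1\in H^4(E,\partial E;\Z/2)\cong\Z/2.
\end{equation}
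Indeed, if this class vanished, then $L$ would be smooth in some smooth structure on $S^5$, and all such structures are isotopic.

\section{Smoothing a 4-manifold in a 5-manifold}\label{sec:four}

Let $X$ be a closed, connected, smooth $4$-manifold and let $N$ be a smooth $5$-manifold without boundary. A two-sided locally flat embedding $f\colon X\to N$ extends to an open embedding $F\colon X\times\R\to N$, by Brown~\cite{Bro}. Let
\[c(f)\in H^3(X\times\R;\Z/2)=H^3(X;\Z/2)\]
be the difference class between the product smooth structure and the pullback of the structure on $N$. Step 1 is the following proposition.

\begin{proposition}\label{prop:four}
Suppose that $c(f)$ is Poincar\'e dual to a loop $\gamma$ in $X$ whose image in $N$ is null-homotopic. Then $f$ is homotopic to a smooth embedding.
\end{proposition}

Let $D\cong S^1\times D^4$ be a submanifold of a $5$-manifold, with bicollared boundary. To \emph{exchange} $D$ is to remove its interior and glue in $E$ along $S^1\times S^3$. We identify bicollars of $S^1\times S^3$ before and after the exchange. In this way a smooth structure defined near the complement of $\Int D$ is carried over to the new manifold.

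\begin{lemma}\label{lem:exchange}
Let $D_1,\dots,D_r$ be disjoint copies of $S^1\times D^4$, with bicollared boundaries, in a topological $5$-manifold $Y$ without boundary. Suppose we are given a smooth structure near $C:=Y\sm\bigcup\Int D_i$. After exchanging some of the $D_i$, there is a smooth structure on the whole of the resulting manifold that agrees with the given one near $C$.
\end{lemma}

\begin{proof}
Let $\lambda_i$ be the induced reduction over $\partial D_i$, and put
\[a_i:=\Delta(\lambda_i,\lambda_0)\in H^3(S^1\times S^3;\Z/2)\cong\Z/2.\]
For both $P=D_i$ and $P=E$, the coboundary $H^3(\partial P;\Z/2)\to H^4(P,\partial P;\Z/2)$ is an isomorphism, since $P$ is a homology circle. By \eqref{eq:change} and \eqref{eq:lashof},
\[\ks(D_i,\partial D_i;\lambda_i)=a_i\qquad\text{and}\qquad\ks(E,\partial E;\lambda_i)=1+a_i.\]
Exchange $D_i$ precisely when $a_i=1$. By excision, the obstruction in Theorem~\ref{thm:KS}(i) then vanishes.
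\end{proof}

\begin{lemma}\label{lem:homotopy-type}
Let $B$ be a simply connected $5$-manifold, and let $B'$ be obtained by exchanging finitely many disjoint copies of $S^1\times D^4$ in $\Int B$. Then $B'$ is simply connected and has the same homology as $B$.
\end{lemma}

\begin{proof}
It suffices to consider one copy $D$. Since $\pi_1(\partial D)\to\pi_1(D)$ is an isomorphism, van Kampen's theorem shows that $B\sm\Int D$ is simply connected. Hence $\pi_1(B')$ is the quotient of $\pi_1(E)$ by the normal closure of the meridian, which is trivial.

Since $D\simeq S^1$ and $H^1(E;\Z)\to H^1(\partial E;\Z)$ is an isomorphism, the identity of $S^1\times S^3$ extends to a map $E\to D$. This map is a homology equivalence. By the Mayer--Vietoris sequence, so is its extension $B'\to B$ by the identity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
Take $\gamma$ to be smoothly embedded. It is orientation preserving, because $w_1(X)=f^*w_1(N)$, so it has a closed tubular neighbourhood $T\cong S^1\times D^3$. The class $c(f)$ restricts to zero on $X\sm\gamma$. By Lemma~\ref{lem:isotope}, after an ambient isotopy we may assume that $F$ is a smooth embedding on $(X\sm\gamma)\times\R$.

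Next we find a smooth ball containing $F(\gamma\times\{0\})$. Since $H^3(\Int T\times\R;\Z/2)=0$, Lemma~\ref{lem:isotope} provides a homeomorphism $h$ of $N$, isotopic to the identity, such that $hF(\gamma\times\{0\})$ is a smooth circle. This circle is null-homotopic. It is therefore isotopic to a small circle, and so lies in an open set diffeomorphic to $\R^5$. The preimage of that set under $h$ is homeomorphic to $\R^5$, and hence diffeomorphic to $\R^5$ by Theorem~\ref{thm:KS}(ii). So there is a smooth closed ball $B\subseteq N$ with $F(\gamma\times\{0\})\subseteq\Int B$. After shrinking $T$ and rescaling $\R$, we have $F(T\times[-3,3])\subseteq\Int B$.

Consider the open sets
\[O_1:=N\sm F(\gamma\times[-2,2])\qquad\text{and}\qquad O_2:=F(X\times(-2,2)).\]
Give $O_1$ the smooth structure of $N$, and give $O_2$ the product structure transported by $F$. These agree on $O_1\cap O_2=F((X\sm\gamma)\times(-2,2))$. They therefore define a smooth structure on $N\sm F(\gamma\times\{\pm2\})$. Apply Lemma~\ref{lem:exchange} to this structure and to
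\[D_1:=F(T\times[1,3]),\qquad D_2:=F(T\times[-3,-1]).\]
We obtain a smooth manifold $N'=(N\sm\Int B)\cup B'$ that agrees with $N$ near $N\sm\Int B$. The $D_i$ miss $f(X)$, so $f$ defines a map $f'\colon X\to N'$. By our choice of structure on $O_2$, this map is a smooth embedding.

By Lemma~\ref{lem:homotopy-type}, $B'$ is contractible. Thus $B'\cup_{\partial B}(-B)$ is a smooth homotopy $5$-sphere, and is diffeomorphic to $S^5$~\cite{KM,Sma}. By the disc theorem~\cite{Pal}, we can choose a diffeomorphism $B'\cup(-B)\to B\cup(-B)$ that is the identity near $-B$. Its restriction $B'\to B$ extends by the identity to a diffeomorphism $\Psi\colon N'\to N$.

The smooth embedding $\Psi\circ f'$ agrees with $f$ outside $f^{-1}(\Int B)$, and both maps send $f^{-1}(B)$ into $B$. The straight line homotopy in $B$ shows that they are homotopic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
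Ancel and Cannon~\cite{AC} proved that an embedding of a codimension one manifold in a manifold of dimension at least five can be approximated by locally flat embeddings. Since $X$ is compact, a close approximation is homotopic to $f$, so we may assume that $f$ is locally flat. It lifts to the universal cover of $N$, in which every closed hypersurface is two-sided, so $f$ is two-sided. Every class in $H_1(X;\Z/2)$ is represented by a loop, and every loop in $X$ is null-homotopic in $N$. Now apply Proposition~\ref{prop:four}.
\end{proof}

\section{Obstructing a change of PL structure}\label{sec:obstruction}

From now on $n\geq5$ and $j:=n-3$. Let $M$ be a closed, connected, topological $n$-manifold. A locally flat embedding $e\colon M\to S^{n+1}$ is bicollared, and it divides $S^{n+1}$ into two compact manifolds with boundary $M$. We call these the \emph{sides} of $e$. A bicollar identifies $\tau_M$ with the pullback of $\tau_{S^{n+1}}$, so the PL structure on the sphere induces a reduction $\lambda_e$ over $M$. Step 2 is the following proposition.

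\begin{proposition}\label{prop:obstruction}
Let $e_0,e_1\colon M\to S^{n+1}$ be locally flat embeddings, and let $A_i$ be a side of $e_i$. Assume that $H^1(A_0;\Z/2)\to H^1(M;\Z/2)$ is onto. Suppose that $x_1,\dots,x_j\in H^1(M;\Z)$ extend over both $A_0$ and $A_1$, and that $x:=x_1\cup\dots\cup x_j$ is a torsion class. Then
\[\langle\Delta(\lambda_{e_0},\lambda_{e_1})\cup x,[M]\rangle=0\in\Z/2.\]
\end{proposition}

We use three facts about topological manifolds. A map to a torus can be made transverse to a point, including when the preimage has dimension four~\cite[Sections~9.5 and~9.6]{FQ}. For a closed oriented topological $4$-manifold $V$ we have $3\sign(V)=\langle p_1(V),[V]\rangle$, where $p_1$ is the rational Pontryagin class. If $V$ is spin, then $\langle\ks(V),[V]\rangle\equiv\sign(V)/8\pmod2$; see \cite[Section~10.2]{FQ}.

\begin{proof}[Proof of Proposition~\ref{prop:obstruction}]
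Form the closed topological manifold $W:=A_0\cup_MA_1$, and orient it. Each $A_i$ is a codimension zero submanifold of the sphere, so it has a spin structure. The two spin structures induced on $M$ differ by an element of $H^1(M;\Z/2)$. This element extends over $A_0$, so after changing the spin structure on $A_0$ they agree. Thus $W$ is spin.

By the Mayer--Vietoris sequence, each $x_i$ is the restriction of a class $\hat x_i\in H^1(W;\Z)$. These classes define a map $W\to T^j$. Let $V$ be a transverse preimage of a point. Then $V$ is a closed $4$-manifold, Poincar\'e dual to $\hat x:=\hat x_1\cup\dots\cup\hat x_j$, with $\tau_V\cong\tau_W|_V$. In particular $V$ is spin.

The class $p_1(W)\in H^4(W;\Q)$ restricts to zero on each $A_i$, so $p_1(W)=\delta a$ for some $a\in H^3(M;\Q)$. As $x$ is torsion,
\[3\sign(V)=\pm\langle\delta a\cup\hat x,[W]\rangle=\pm\langle a\cup x,[M]\rangle=0.\]
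Hence $\langle\ks(V),[V]\rangle=0$. On the other hand, the PL structure on the sphere gives a reduction over $A_i$ that restricts to $\lambda_{e_i}$. By \eqref{eq:glue}, with $c:=\Delta(\lambda_{e_0},\lambda_{e_1})$,
\[\langle\ks(V),[V]\rangle=\langle\ks(W)\cup\hat x,[W]\rangle=\langle\delta c\cup\hat x,[W]\rangle=\langle c\cup x,[M]\rangle.\qedhere\]
\end{proof}

If $e$ is a smooth embedding, then $\lambda_e$ is the reduction given by the smooth structure on $M$. The PL analogue needs an argument, because it is not known whether codimension one PL embeddings are PL locally flat.

\begin{lemma}\label{lem:PL}
Suppose that $M$ has a PL structure, with reduction $\lambda$, and that $e\colon M\to S^{n+1}$ is a PL embedding. Then $e$ is topologically locally flat, and $\Delta(\lambda,\lambda_e)=0$.
\end{lemma}

\begin{proof}
The first assertion is due to Brown~\cite{Bro}. For the second, triangulate so that $e$ is simplicial, and let $Z$ be the $(n-4)$-skeleton of $M$. The link pair of a $p$-simplex of $M$ is a PL sphere pair $(S^{n-p},S^{n-p-1})$. For $p\geq n-3$ this pair is standard, by the PL Schoenflies theorem in dimensions at most three. So $e$ is PL locally flat on $M\sm Z$, and has a PL bicollar there.

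By uniqueness of collars, $\Delta(\lambda,\lambda_e)$ restricts to zero on $M\sm Z$. This restriction map is injective, since $H^3(M,M\sm Z;\Z/2)\cong H_{n-3}(Z;\Z/2)=0$.
\end{proof}

\section{Constructing the examples}\label{sec:examples}

The manifold $M_0$ will be the boundary of a regular neighbourhood of the polyhedron provided by the next proposition, which is Step 3. Recall that $j=n-3\geq2$. For a subgroup $U$ of the first integral cohomology of a space, write $U\cdot U$ for the subspace of the second mod $2$ cohomology spanned by the products of pairs of elements of $U$.

\begin{proposition}\label{prop:complex}
There is a compact, connected, $j$-dimensional polyhedron $K\subseteq S^{n+1}$, together with a class $z\in H_j(K;\Z/2)$, having the following properties.
\begin{enumerate}[(a)]
\item The group $H^j(K;\Z)$ is finite.
\item Suppose that $H^1(K;\Z)=U\oplus U'$ and $(U\cdot U)\cap(U'\cdot U')=0$. Then one of $U$ and $U'$ contains classes $x_1,\dots,x_j$ with $\langle x_1\cup\dots\cup x_j,z\rangle=1$.
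\item The Alexander dual of $z$ in $H^3(S^{n+1}\sm K;\Z/2)$ is liftable.
\end{enumerate}
\end{proposition}

We start with some linear algebra. Counting arguments of this kind are well known; compare~\cite{BGH}. The case $j=2$ has to be treated separately, because an alternating bilinear form always vanishes on some pair of complementary subspaces.

\begin{lemma}\label{lem:forms}
Let $H:=(\Z/2)^{2m}$.
\begin{enumerate}[(i)]
\item If $j\geq3$ and $m$ is sufficiently large, there is an alternating $j$-linear form $\varphi$ on $H$ whose restriction to every $m$-dimensional subspace is nonzero.
\item If $m\geq11$, there is an alternating bilinear map $\beta=(\beta_0,\dots,\beta_6)\colon H\times H\to(\Z/2)^7$ with the following property. Whenever $H=H'\oplus H''$ and $\beta_0$ vanishes on both $H'$ and $H''$, the spans of $\beta(H',H')$ and $\beta(H'',H'')$ intersect nontrivially.
\end{enumerate}
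\end{lemma}

\begin{proof}
Every $m$-dimensional subspace of $H$ is the graph of a linear map over a coordinate subspace. So there are at most $\binom{2m}{m}2^{m^2}\leq2^{m^2+2m}$ of them. A uniformly random alternating $j$-form vanishes on a given one with probability $2^{-\binom mj}$. For $j\geq3$ and large $m$ we have $\binom mj>m^2+2m$, which proves (i).

For (ii), take $\beta_0$ to be nonsingular, and choose $\beta_1,\dots,\beta_6$ independently and uniformly at random. Fix an $m$-dimensional subspace and three linearly independent vectors in $(\Z/2)^6$. The three corresponding linear combinations of $\beta_1,\dots,\beta_6$ are again independent and uniform, so they all vanish on the subspace with probability $2^{-3\binom m2}$. There are at most $2^{18}$ triples of vectors, and
\[18+m^2+2m-3\tbinom m2<0\qquad\text{for }m\geq11.\]
So we can choose the forms such that this never happens. Then on every $m$-dimensional subspace, the values of $(\beta_1,\dots,\beta_6)$ span a subspace of $(\Z/2)^6$ of dimension at least four.

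If $\beta_0$ vanishes on complementary subspaces $H'$ and $H''$, then both have dimension $m$, as $\beta_0$ is nonsingular. The two spans in the statement then lie in $\{0\}\times(\Z/2)^6$, and each has dimension at least four. Therefore they intersect nontrivially.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:complex}]
Choose $m$ as in Lemma~\ref{lem:forms} and put $k:=2m$. In both cases below we will have $H^1(K;\Z)=\Z^k$. We write $\bar x\in H$ for the mod $2$ reduction of $x\in\Z^k$. A decomposition $\Z^k=U\oplus U'$ reduces to a decomposition $H=\bar U\oplus\bar U'$.

\medskip
\noindent\emph{The case $j=2$.} Let $\beta$ be as in Lemma~\ref{lem:forms}(ii), and let $\beta_l^{pq}\in\{0,1\}$ be the matrix entries of $\beta_l$. Let $K$ be a simplicial $2$-complex homotopy equivalent to the standard complex of the presentation
\[\Big\langle a_1,\dots,a_k,t_0,\dots,t_6\ \Big|\ t_l^2\prod_{p<q}[a_p,a_q]^{\beta_l^{pq}},\quad l=0,\dots,6\Big\rangle.\]
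Embed $K$ in $S^6$ by general position. We have $H^1(K;\Z)=\Z^k$ and $H^2(K;\Z)\cong(\Z/2)^7$, so (a) holds. The $2$-cells give a basis $z_0,\dots,z_6$ of $H_2(K;\Z/2)$. Put $z:=z_0$.

The class $z_l$ is the image of the fundamental class of a connected sum of $\RP^2$ with some tori, one for each commutator in the $l$th relator. Integral classes vanish on $t_l$, so for $x,y\in H^1(K;\Z)$ we have
\[\langle x\cup y,z_l\rangle=\beta_l(\bar x,\bar y).\]
Thus $U\cdot U\subseteq H^2(K;\Z/2)=(\Z/2)^7$ is the span of $\beta(\bar U,\bar U)$, and (b) follows from Lemma~\ref{lem:forms}(ii). Property (c) holds because $S^6\sm K$ is a $6$-manifold.

\medskip
\noindent\emph{The case $j\geq3$.} Write the form from Lemma~\ref{lem:forms}(i) as $\varphi=\sum_{I\in\mathcal I}\det_I$. Here $\mathcal I$ is a set of $j$-element subsets of $\{1,\dots,k\}$, and $\det_I$ is the minor in the coordinates indexed by $I$.

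Embed the surface $R:=T^2\#\RP^2$ in $\Int D^6$, and put $P:=R\times T^{j-2}$. Collapsing the $\RP^2$ summand gives a map $P\to T^j$ of mod $2$ degree one, which induces an isomorphism on $H^1(-;\Z)$. Choose $j$ based loops in $P$ that map to the coordinate circles of $T^j$. For integral classes $y_1,\dots,y_j$ of degree one, $\langle y_1\cup\dots\cup y_j,[P]\rangle$ is then the mod $2$ determinant of their values on these loops. Also $H^j(P;\Z)\cong\Z/2$, since $P$ is nonorientable.

The torus $T^{j-2}$ embeds in $\R^{n+1}$ with trivial normal bundle, of rank six. So we can choose disjoint codimension zero embeddings of $D^6\times T^{j-2}$ in $S^{n+1}$, one for each $I\in\mathcal I$. Let $P_I$ be the copy of $P$ inside the $I$th of these. To construct $K$, take a wedge of circles $a_1,\dots,a_k$, and join each $P_I$ to its base point by an arc. Then, for each $I$, attach $j$ two-cells that make the chosen loops in $P_I$ homotopic to the circles $a_i$ with $i\in I$. Triangulate the result.

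The polyhedron $K$ is obtained from $\bigsqcup P_I$ by adding cells of dimension at most two, and $j+2<n+1$. By general position~\cite[Chapter~5]{RS}, the embedding of $\bigsqcup P_I$ extends to a PL embedding of $K$ in $S^{n+1}$. Put $z:=\sum_I[P_I]$.

Since $j\geq3$, the group $H^j(K;\Z)$ injects into $\bigoplus_IH^j(P_I;\Z)$, which proves (a). Evaluation on the $a_i$ identifies $H^1(K;\Z)$ with $\Z^k$, and
\[\langle x_1\cup\dots\cup x_j,z\rangle=\sum_{I\in\mathcal I}{\det}_I(\bar x_1,\dots,\bar x_j)=\varphi(\bar x_1,\dots,\bar x_j).\]
One of $\bar U$ and $\bar U'$ has dimension at least $m$, so (b) follows from Lemma~\ref{lem:forms}(i).

Finally, the Alexander dual of $z$ is the sum of the restrictions of the generators $c_I$ of $H^3(S^{n+1}\sm P_I;\Z/2)\cong\Z/2$. Consider the map $S^{n+1}\to D^6/\partial D^6=S^6$ given by projection on the $I$th copy of $D^6\times T^{j-2}$, and constant elsewhere. The preimage of $R$ is $P_I$, and a meridional $3$-sphere of $P_I$ maps homeomorphically to one of $R$. So $c_I$ is pulled back from the $6$-manifold $S^6\sm R$, and is liftable. This proves (c).
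\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $K$ and $z$ be as in Proposition~\ref{prop:complex}, and let $A_0\subseteq S^{n+1}$ be a smooth regular neighbourhood of $K$~\cite{Hir}. Let $M_0:=\partial A_0$, with underlying topological manifold $M$ and inclusion $e_0\colon M\to S^{n+1}$. The image misses a point, so $M_0$ embeds smoothly in $\R^{n+1}$.

With any coefficients, $H^i(A_0,M)\cong H_{n+1-i}(K)=0$ for $i\leq3$. So $M$ is connected, and restriction identifies $H^i(K)=H^i(A_0)$ with $H^i(M)$ for $i=1,2$.

Let $c\in H^3(M;\Z/2)$ be the restriction of the Alexander dual of $z$. By the definition of Alexander duality, $\delta c\in H^4(A_0,M;\Z/2)$ is Poincar\'e--Lefschetz dual to $z$. Hence
\begin{equation}\label{eq:pairing}
\langle c\cup x|_M,[M]\rangle=\langle x,z\rangle\qquad\text{for all }x\in H^j(A_0;\Z).
\end{equation}
By property (c) and Theorem~\ref{thm:KS}(iii), there is a smooth structure $M_1$ on $M$ whose difference class with $M_0$ is $c$.

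Suppose that $M_1$, with its Whitehead PL structure, has a PL embedding $e_1$ in $S^{n+1}$. By Lemma~\ref{lem:PL}, $e_1$ is topologically locally flat and $\Delta(\lambda_{e_0},\lambda_{e_1})=c$. Let $A_1$ and $A_1'$ be its sides. As in Hantzsche's classical argument~\cite{Han}, the Mayer--Vietoris sequence shows that restriction gives isomorphisms
\[H^i(A_1)\oplus H^i(A_1')\xrightarrow{\ \cong\ }H^i(M),\qquad i=1,2,\]
with any coefficients. Let $U$ and $U'$ be the images of $H^1(A_1;\Z)$ and $H^1(A_1';\Z)$. Then $H^1(K;\Z)=U\oplus U'$. Moreover $U\cdot U$ lies in the image of $H^2(A_1;\Z/2)$, and $U'\cdot U'$ lies in the image of $H^2(A_1';\Z/2)$, so these subspaces intersect trivially.

By property (b), after possibly interchanging the sides, there are $x_1,\dots,x_j\in U$ whose product $x\in H^j(K;\Z)$ satisfies $\langle x,z\rangle=1$. These classes extend over both $A_0$ and $A_1$, and $x$ is torsion by property (a). Proposition~\ref{prop:obstruction} gives $\langle c\cup x|_M,[M]\rangle=0$, contradicting \eqref{eq:pairing}.
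\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The components of a closed manifold can be embedded in disjoint balls, so it suffices to consider connected manifolds. The case $n=1$ is clear. A closed surface that embeds topologically in $\R^3$ is orientable by Alexander duality, so (i) and (ii) hold for $n=2$.

For $n=3$, the Poincar\'e sphere bounds a contractible topological manifold whose double is $S^4$~\cite{Fre}, so it embeds topologically in $\R^4$. A smooth or PL embedding would be locally flat in that category, and would bound a smoothable acyclic $4$-manifold. This is impossible, since the Rochlin invariant is nonzero.

For $n=4$, statement (i) is Theorem~\ref{thm:B} with $N=\R^5$. Statement (ii) follows, because every PL $4$-manifold has a compatible smooth structure and smooth embeddings can be triangulated. For $n\geq5$, both (i) and (ii) fail by Theorem~\ref{thm:C}.
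\end{proof}

\section{Codimension zero, and the limits of Theorem~\ref{thm:B}}\label{sec:further}

The same arguments settle the corresponding question in codimension zero.

\begin{scholium}
Let $d\geq4$. Topological embeddability in $S^d$ implies smooth embeddability for all compact smooth $d$-manifolds if and only if $d=5$.
\end{scholium}

\begin{proof}
For $d\neq5$, take the product of an interval with the Poincar\'e sphere if $d=4$, and with the manifold $M_1$ of Theorem~\ref{thm:C} if $d\geq6$. In each case the topological embedding given above is bicollared, so the product embeds topologically. Its boundary components do not embed smoothly.

Let $Q$ be a compact smooth $5$-manifold that is topologically embedded in $S^5$. After shrinking $Q$ along a collar, we may assume that its boundary is bicollared and that its smooth structure is defined on a neighbourhood. Let $C$ be the closure of the complement. The obstruction to extending this structure lies in $H^4(C,\partial C;\Z/2)\cong H_1(C;\Z/2)$. It is dual to a union $\Gamma$ of disjoint circles in $\Int C$, which we take to be smooth in the standard structure on $S^5$.

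The obstruction restricts to zero on $S^5\sm\Gamma$, so the smooth structure near $Q$ extends over $S^5\sm\Gamma$. Apply Lemma~\ref{lem:exchange} to tubular neighbourhoods of the circles. We obtain a smooth manifold that contains $Q$ as a smooth submanifold. By Lemma~\ref{lem:homotopy-type} it is a homotopy $5$-sphere, so it is diffeomorphic to $S^5$.
\end{proof}

\begin{remark}
The homotopy in Theorem~\ref{thm:B} cannot be replaced by an ambient isotopy. The class $c(f)$ is invariant under ambient isotopy and vanishes for smooth embeddings. For the inclusion $f\colon S^1\times S^3=\partial E\to S^5$, the reduction induced from $S^5$ extends over $E$. So $c(f)\neq0$, by \eqref{eq:change} and \eqref{eq:lashof}.
\end{remark}

\begin{remark}
Some hypothesis on fundamental groups is needed in Theorem~\ref{thm:B}. Kreck~\cite{Kre} showed that $X:=\RP^4\#K3$ is homeomorphic to $X_0:=\RP^4\#11(S^2\times S^2)$. A homeomorphism gives a locally flat embedding $f\colon X\to X_0\times\R$. The image of a smooth embedding homotopic to $f$ would cobound a compact smooth submanifold with $X_0\times\{t\}$, for large $t$. This would be a $\mathrm{Pin}^+$ bordism. But in $\Omega_4^{\mathrm{Pin}^+}\cong\Z/16$, the two $\mathrm{Pin}^+$ structures on $X_0$ represent $\pm1$, while those on $X$ represent $8\pm1$; see~\cite{KT}.
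\end{remark}

\end{document}
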